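# Identification of multi-object dynamical systems by revealing hidden states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Houssineau, Singh and Jasra showed that the maximum likelihood estimator (MLE) for multi-target tracking is consistent and asymptotically normal, and that missed detections and unknown data association strictly reduce the Fisher information. We give short, self-contained proofs of both results. Beyond an elementary factorisation of the likelihood, they need one estimate: revealing a hidden state adds a bounded amount of Fisher information. No conditioning on an infinite past and no law of large numbers for the observed information are required.

## 1. Introduction

In multi-target tracking, independently moving objects are watched by a sensor that misses some of them, reports false alarms and does not say where each observation came from. The model parameters must be learnt from such data. The main theorem of Houssineau, Singh and Jasra [11] states that their MLE is consistent and asymptotically normal. Its companion states that the sensor's defects cause a strict loss of Fisher information.

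Both proofs rest on substantial theory. The first invokes Douc, Moulines and Rydén [9] who, extending [2], construct the log-likelihood, score and observed information given an infinite past and prove a limit theorem for each. The second combines the asymptotic missing information principle of [5] with a series of lemmas on randomly thinned and permuted vectors.

In this article, both results are proved directly. If the hidden state is revealed every $m$ steps, the data become a fully observed Markov chain, and by Lemma 1 the information per step changes by only $O(1/m)$. Jensen's inequality then bounds the likelihood ratio from below by its Gaussian approximation. A likelihood ratio has mean at most one, so the bound is sharp, and this locates the MLE. The same lemma shows that masking a target for $m$ steps destroys all but $O(1)$ of the information in those steps. Such masking has positive frequency, which gives the strict loss.

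Several ingredients are borrowed. The consistency argument follows Wald [15], with subadditivity as in Leroux [14] and separation of ergodic laws as in [8]. Lemma 1 uses the minorisation of the conditional chain [9, Lemma 1], and a related bound for the prediction filter is in Douc [7]. Birch [3] conditioned on hidden states to bound entropy rates, and our use of Jensen's inequality is the one behind the EM algorithm [6]. Local asymptotic normality was proved for finite-state hidden Markov models in [1] and studied under loss of information in [13]. Controlling the MLE through Hellinger affinities is due to Ibragimov and Has'minskii [12]; see [4] for a hidden Markov application. What we believe to be new is the way these are combined in Appendices C and D.

Sections 2 and 3 contain the notations and the basic estimate. The MLE is treated in Section 4 and the Fisher information in Section 5, and Section 6 concludes. Proofs are in the appendices.

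## 2. Notations

A hidden Markov model (HMM) has states $X_t$ with transition density $f_\theta$ w.r.t. a measure $\mu$, and observations $Y_t\sim g_\theta(\cdot\mid X_t)$. Put $W_0=X_0$ and $W_t=(X_t,Y_t)$.

The density of $Y_{1:n}$ is denoted $p_\theta$ when $X_0$ is a fixed point $x_0$, and $\bar p_\theta$ when $X_0$ has the stationary density $\pi_\theta$. At the true parameter $\theta^*$ we write $p_*,\bar p_*$ for these densities, $P,\bar P$ for the corresponding laws and $E,\bar E$ for the expectations. The Fisher information is
$$\lim_{n\to\infty} n^{-1}\bar E\big[\nabla\log\bar p_{\theta^*}(Y_{1:n})\,\nabla\log\bar p_{\theta^*}(Y_{1:n})^{\mathrm t}\big].$$
Symmetric matrices are compared in the positive semi-definite order, and $\Rightarrow$ denotes convergence in law.

## 3. Background

Suppose that $0<\sigma_-\le f_\theta\le\sigma_+<\infty$. Then $\mu$ is finite and the stationary chain is mixing. Let $c=\sigma_+/\sigma_-$, and write $a\asymp b$ for $b/c\le a\le cb$. Changing the law of a state changes the density of the next one by a factor of at most $c$. Hence
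$$p_\theta(y_{1:n})\asymp\bar p_\theta(y_{1:n}),\qquad p_\theta(y_{1:n})\asymp p_\theta(y_{1:m})\,p_\theta(y_{m+1:n}),\qquad P\asymp\bar P\ \text{ on }\sigma(W_t:t\ge1).\tag{1}$$

Call such an HMM *regular* if, on a ball $O$ centred at $\theta^*$:

- $\sup_{\theta,x}g_\theta(y\mid x)<\infty$ and $\bar p_*(y)>0$ for every $y$;
- $f_\theta$ and $g_\theta$ are $C^2$ in $\theta$, and the first two derivatives of $\log f_\theta$ are bounded;
- the first two derivatives of $\log g_\theta(y\mid x)$ are bounded, where $g_\theta>0$, by some $H(y)$ with $\bar E H(Y_1)<\infty$;
- for each $x$, the first two derivatives of $g_\theta(\cdot\mid x)$ are dominated by an integrable function.

Since $H$ is finite almost everywhere, for almost every $y$ and every $x$ the function $g_\theta(y\mid x)$ is either positive on all of $O$ or zero on all of $O$. Its zeros can therefore be ignored. Define
$$u_t(\theta)=\nabla\log\big[f_\theta(X_t\mid X_{t-1})g_\theta(Y_t\mid X_t)\big],\qquad u_t=u_t(\theta^*),\qquad U_n=\sum_{t=1}^nu_t .$$
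Adding a constant to $H$, we may assume that $H_t=H(Y_t)$ bounds $\|\nabla u_t(\theta)\|$ on $O$.

Differentiating $\int f_\theta=\int g_\theta=1$ twice shows that the $u_t$ are martingale differences with
$$\bar E[u_tu_t^{\mathrm t}]=-\bar E[\nabla u_t].\tag{2}$$
In particular they are square integrable. Let $\ell(\theta)$ be the log-density, given $X_0$, of $Y_{1:n}$ together with some of the states, and let $\mathcal F$ be generated by all these variables. Dominated convergence shows that $\ell$ is $C^2$ and gives the identities of Fisher and Louis,
$$\nabla\ell=E_\theta\Big[\sum_tu_t(\theta)\Big|\mathcal F\Big],\qquad \nabla^2\ell=E_\theta\Big[\sum_t\nabla u_t(\theta)\Big|\mathcal F\Big]+\operatorname{Var}_\theta\Big(\sum_tu_t(\theta)\Big|\mathcal F\Big)\ge-\sum_tH_t\,\mathrm{Id}.\tag{3}$$

Call $(V_t)$ a *memoryless observation* if each $V_t$ is drawn from $W_t$ through a Markov kernel, independently over $t$. The kernel may depend on $t$.

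**Lemma 1 (Cost of revealing states).** *For a regular HMM there is a constant $C$ with the following property, under both $P$ and $\bar P$. If $\mathcal V$ is generated by a memoryless observation $V_{0:n}$ and $\mathcal S$ by $N$ of the states $X_0,\dots,X_n$, then*
$$E\big|E[U_n\mid\mathcal V,\mathcal S]-E[U_n\mid\mathcal V]\big|^2\le CN .$$

**Corollary 2.** *Let $V_1,V_2,\dots$ be drawn through one fixed kernel, and set*
$$\xi=\bar E[U_m\mid X_0,V_{1:m},X_m],\qquad J_m=\bar E[\xi\xi^{\mathrm t}].$$
*Then $I_V=\lim_n n^{-1}\operatorname{Var}(\bar E[U_n\mid V_{1:n}])$ exists and*
$$mI_V\le J_m\le mI_V+C\,\mathrm{Id}.\tag{4}$$
*For $V_t=Y_t$, the matrix $I_V$ is the Fisher information.*

Both are proved in Appendix A. Apart from the ergodic theorem, the only limit theorem needed is the martingale central limit theorem [10, Corollary 3.1]. It states that square-integrable martingale differences $\xi_j$ satisfy $k^{-1/2}\sum_{j\le k}\xi_j\Rightarrow\mathcal N(0,J)$ provided that, in probability and for all $\epsilon>0$,
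$$\frac1k\sum_{j\le k}E[\xi_j\xi_j^{\mathrm t}\mid\mathcal F_{j-1}]\to J,\qquad \frac1k\sum_{j\le k}E\big[|\xi_j|^2\mathbf 1_{|\xi_j|>\epsilon\sqrt k}\mid\mathcal F_{j-1}\big]\to0 .$$

## 4. Consistency of the maximum likelihood estimator

### 4.1. The multi-target tracking model

There are $K$ targets, which are independent copies of an HMM $(f_\theta,g_\theta)$ on Euclidean sets $\mathbb X$ and $\mathbb Y$. At each time, each target is detected with probability $p_{\mathrm D}$. A Poisson($\lambda$) number of false alarms with density $p_\psi$ is added, and the list is shuffled uniformly. This is an HMM with transition $\boldsymbol f_{\boldsymbol\theta}=f_\theta^{\otimes K}$. Its likelihood for a list $\boldsymbol y$ of length $M$ is
$$\boldsymbol g_{\boldsymbol\theta}(\boldsymbol y\mid\boldsymbol x)=\sum_{d}p_{\mathrm D}^{|d|}(1-p_{\mathrm D})^{K-|d|}\,\frac{\mathrm{Po}_\lambda(M-|d|)}{M!}\sum_{\sigma}\prod_{i\le|d|}g_\theta(y_{\sigma(i)}\mid x_{d_i})\prod_{i>|d|}p_\psi(y_{\sigma(i)}),\tag{5}$$
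where $d=\{d_1<d_2<\cdots\}$ runs over the sets of at most $M$ targets and $\sigma$ over the permutations of $\{1,\dots,M\}$.

The parameter $\boldsymbol\theta=(\theta,K,p_{\mathrm D},\lambda,\psi)$ lies in
$$\boldsymbol\Theta=\Theta\times S^{\mathrm T}\times(0,1)\times S^{\mathrm C}\times\Psi .$$
Here $S^{\mathrm T}$ is a finite set of positive integers, and $\Theta$, $\Psi$ and $S^{\mathrm C}\subset(0,\infty)$ are compact. The true value $\boldsymbol\theta^*$ is interior, and derivatives are taken at fixed $K$. An arbitrary initial state $\boldsymbol x_0\in\mathbb X^K$ is fixed for each $K$, and $\hat{\boldsymbol\theta}_n$ maximises $\boldsymbol p_{\boldsymbol\theta}(\boldsymbol Y_{1:n})$.

### 4.2. Assumptions and transferability

We keep the numbering of [11], whose Assumption A.4 enters neither theorem.

- **A.1** There are constants with $0<\tau_-\le f_\theta\le\tau_+<\infty$.
- **A.2** $g_\theta$ and $p_\psi$ are uniformly bounded by some $b\ge1$. The functions $\inf_\theta\int g_\theta(y\mid x)\mu(\mathrm dx)$ and $\inf_\psi p_\psi(y)$ are positive. Their logarithms are integrable under the true law of a target observation and of a false alarm, respectively.
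- **A.3** $f_\theta$, $g_\theta$ and $p_\psi$ are continuous in their parameters.
- **A.5** No $\boldsymbol\theta\neq\boldsymbol\theta^*$ gives the same stationary law of the observations as $\boldsymbol\theta^*$.
- **A.6** $\boldsymbol f_{\boldsymbol\theta}$ and $\boldsymbol g_{\boldsymbol\theta}$ are $C^2$ in $\boldsymbol\theta$.
- **A.7** For $i=1,2$, $\nabla^i\log\boldsymbol f_{\boldsymbol\theta}$ is bounded and $\bar E\sup_{\boldsymbol\theta,\boldsymbol x}\|\nabla^i\log\boldsymbol g_{\boldsymbol\theta}(\boldsymbol Y_1\mid\boldsymbol x)\|<\infty$.
- **A.8** For $i=1,2$ and each $\boldsymbol x$, $\sup_{\boldsymbol\theta}\|\nabla^i\boldsymbol g_{\boldsymbol\theta}(\cdot\mid\boldsymbol x)\|$ is integrable.

**Remark 1.** In [11] the bound on $p_\psi$ is printed pointwise in $y$ but used uniformly: the boundedness lemma there asserts $\sup\boldsymbol g_{\boldsymbol\theta}<\infty$, which forces the uniform bound.

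Otherwise we assume less than [11]. Its condition on the infimum of the cardinality distribution is dropped, and each theorem uses only part of A.6–A.8. This matters because neither that condition nor the $p_{\mathrm D}$-component of A.7 can hold over all of $p_{\mathrm D}\in(0,1)$. Note also that A.7 asks only for a first moment of the gradient, as in [11], whereas [9] requires a second moment.

Let $\overline{\boldsymbol\Theta}$ be the compact set obtained by allowing $p_{\mathrm D}\in[0,1]$.

**Lemma 3 (Transfer of the assumptions).** *Assume A.1 and A.2.*

*a) The relations (1) hold on $\overline{\boldsymbol\Theta}$ with a single $c$, and $\log^+\sup_{\overline{\boldsymbol\Theta}}(\boldsymbol p_{\boldsymbol\theta}/\boldsymbol p_*)(\boldsymbol Y_1)$ is $\bar P$-integrable.*

*b) Under A.3 the likelihood is continuous on $\overline{\boldsymbol\Theta}$. Assumption A.5 extends from $\boldsymbol\Theta$ to $\overline{\boldsymbol\Theta}$.*

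*c) If A.6–A.8 hold near $\boldsymbol\theta^*$, the multi-target HMM is regular. If they hold on $\boldsymbol\Theta$ for the derivatives in $\theta$, the single-target HMM is regular.*

The proof is in Appendix B.

### 4.3. Consistency and asymptotic normality

**Theorem 4.** *Under A.1–A.3 and A.5, $\hat{\boldsymbol\theta}_n\to\boldsymbol\theta^*$ $\bar P$-almost surely, whatever the initial states. If A.6–A.8 also hold near $\boldsymbol\theta^*$ and the Fisher information $\boldsymbol I(\boldsymbol\theta^*)$ is positive definite, then under $\bar P$*
$$\sqrt n\,(\hat{\boldsymbol\theta}_n-\boldsymbol\theta^*)\Rightarrow\mathcal N\big(0,\boldsymbol I(\boldsymbol\theta^*)^{-1}\big).$$

The estimate of $K$ is eventually exact, so the second limit concerns the continuous coordinates. The proof is in Appendix C.

## 5. Analysis of the Fisher information

### 5.1. Alternative observation model

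Following [11], fix $\alpha\ge1$ and $\beta\ge0$, each an integer or infinite. Independently at each time, the ordered observations of the $K^*$ targets undergo three operations:

1. They are thinned as in Section 4.1, conditionally on at most $\beta$ targets being missed.
2. The false alarms are appended.
3. The list is permuted, uniformly among the permutations that move at most $\alpha$ points.

Call the result $Z_t$. The model of Section 4 is the case $\alpha=\beta=\infty$. Let $\boldsymbol I^{\alpha,\beta}(\theta^*)$ be the Fisher information of $(Z_t)$ about $\theta$, and let $I(\theta^*)$ be that of one unperturbed target. The information loss is
$$\boldsymbol I^{\alpha,\beta}_{\mathrm{loss}}(\theta^*)=K^*I(\theta^*)-\boldsymbol I^{\alpha,\beta}(\theta^*).$$

### 5.2. Strict loss of information

**Theorem 5.** *Assume A.1, A.2, and A.6–A.8 for the derivatives in $\theta$. Then $\boldsymbol I^{\alpha,\beta}_{\mathrm{loss}}(\theta^*)\ge0$. If $\alpha>1$ or $\beta>0$, then*
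$$v^{\mathrm t}\boldsymbol I^{\alpha,\beta}_{\mathrm{loss}}(\theta^*)v>0\qquad\text{whenever}\qquad v^{\mathrm t}I(\theta^*)v>0 .$$

The proof is in Appendix D. Thus the loss is non-zero when $I(\theta^*)\ne0$, and positive definite when $I(\theta^*)$ is. This is the strongest possible form of strictness, because the loss is at most $K^*I(\theta^*)$.

## 6. Conclusion

Consistency follows from the approximate factorisation (1) alone. Asymptotic normality and the strict loss of information need only Lemma 1 in addition, which allows comparison with a fully observed chain. Both tools use the two-sided bound A.1, and it would be interesting to replace it by a drift condition.

## Appendix A. Proofs of Lemma 1 and Corollary 2

*Proof of Lemma 1.* Appending a state $X_t$ to $V_t$ leaves the observation memoryless, and the increments obtained by revealing states one at a time are orthogonal. It therefore suffices to take $\mathcal S=\sigma(X_t)$.

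By Bayes' formula, the law $Q$ of $W_{0:n}$ given $\mathcal V$ has the form
$$\prod_sf_{\theta^*}(x_s\mid x_{s-1})\prod_s\gamma_s(\mathrm dw_s)$$
for some finite measures $\gamma_s$. So $Q$ is Markov, and two neighbours have joint law $f_{\theta^*}(x'\mid x)\,a(\mathrm dw)\,a'(\mathrm dw')$, where the total masses satisfy $\sigma_-|a||a'|\le1$. The marginals are at most $\sigma_+|a'|a$ and $\sigma_+|a|a'$, so their product is at most $c^2$ times the joint law.

The joint law is thus a mixture of that product, with weight $c^{-2}$, and of another coupling of the same marginals, with weight $\rho=1-c^{-2}$. By the Cauchy–Schwarz inequality, conditioning a function of one neighbour on the other multiplies its standard deviation by at most $\rho$.

Now $u_s$ is a function of $(W_{s-1},W_s)$. If $d_s$ is the distance from $t$ to $\{s-1,s\}$, the Markov property gives
$$\operatorname{Var}_Q(E_Q[u_s\mid X_t])\le\rho^{2d_s}\operatorname{Var}_Q(u_s)$$
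for each coordinate. Average over $\mathcal V$ and apply Minkowski's inequality. Since $\sum_s\rho^{d_s}\le2c^2$, we can take $C=4c^4\sup_sE|u_s|^2$, maximised over the two laws. This is finite by (1) and (2). ∎

*Proof of Corollary 2.* Write $n=km+r$ with $0\le r<m$, and let $\mathcal S$ be generated by $X_0,X_m,\dots,X_{km},X_n$. Given $\mathcal S$, the blocks between these times are independent. Hence
$$\bar E[U_n\mid V_{1:n},\mathcal S]=\xi_1+\dots+\xi_{k+1},\tag{6}$$
where $\xi_1,\dots,\xi_k$ are the shifts of $\xi$ and $\xi_{k+1}$ comes from the last, incomplete block. The $\xi_j$ are martingale differences, so (6) has variance $kJ_m+J_r$, with $J_0=0$. Lemma 1 gives
$$0\le kJ_m+J_r-\operatorname{Var}(\bar E[U_n\mid V_{1:n}])\le C(k+2)\,\mathrm{Id}.$$
Every limit point of $n^{-1}\operatorname{Var}(\bar E[U_n\mid V_{1:n}])$ therefore lies between $(J_m-C\,\mathrm{Id})/m$ and $J_m/m$, for every $m$. This proves convergence and (4).

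Finally, let $F_\theta$ be the transition operator. As in [7],
$$\pi_\theta-\pi_{\theta^*}=\pi_\theta(F_\theta-F_{\theta^*})\sum_{i\ge0}F_{\theta^*}^i,$$
and the series converges geometrically on densities of total mass zero. So $\pi_\theta$ is differentiable at $\theta^*$ in the supremum norm. As $\pi_\theta\ge\sigma_-$, the gradient $\nabla\log\pi_{\theta^*}$ is bounded. The stationary score $\bar E[\nabla\log\pi_{\theta^*}(X_0)+U_n\mid Y_{1:n}]$ thus differs from $\bar E[U_n\mid Y_{1:n}]$ by a bounded term, which does not affect the limit. ∎

## Appendix B. Proof of Lemma 3

a) Take $c=(\tau_+/\tau_-)^{\max S^{\mathrm T}}$. By (5), $\boldsymbol g_{\boldsymbol\theta}\le b^M$. Bound $\bar{\boldsymbol p}_*(\boldsymbol Y_1)$ from below by the single term of (5) that actually generated $\boldsymbol Y_1$. The logarithm of this term is integrable, by A.2, the bound $\pi_{\theta^*}\ge\tau_-$ and the moments of the Poisson law.

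b) Continuity follows by dominated convergence. Under $\boldsymbol\theta^*$, the number of observations can be zero, and its variance is smaller than its mean. The first property fails when $p_{\mathrm D}=1$ and the second when $p_{\mathrm D}=0$.

c) The first claim restates the assumptions. For the second, take $\boldsymbol x=(x,\dots,x)$ and $\boldsymbol y=(y)$. Between such states $\boldsymbol f_{\boldsymbol\theta}=f_\theta^K$, while
$$\boldsymbol g_{\boldsymbol\theta}(\boldsymbol y\mid\boldsymbol x)=e^{-\lambda}(1-p_{\mathrm D})^{K-1}\big[\lambda(1-p_{\mathrm D})p_\psi(y)+Kp_{\mathrm D}\,g_\theta(y\mid x)\big].$$
This transfers A.6, A.8 and the bounds on $\log f_\theta$. Letting $p_{\mathrm D}\to1$ inside the supremum in A.7 provides $H$. It is integrable because, with positive probability, $\boldsymbol Y_1$ consists of a single target observation. ∎

## Appendix C. Proof of Theorem 4

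Bold type is dropped in this appendix.

### C.1. Consistency

Fix $\theta\ne\theta^*$ in $\overline\Theta$. The two stationary laws of the observations are ergodic and distinct. Hence there are events depending on $Y_{1:m}$ whose probabilities tend to $1$ under $\theta^*$ and to $0$ under $\theta$. By the Cauchy–Schwarz inequality, $\int\sqrt{\bar p_\theta\bar p_*}\,\mathrm dy_{1:m}\to0$. Jensen's inequality and (1) then give
$$\bar E\log\frac{p_\theta}{p_*}(Y_{1:m})\le2\log c+2\log\int\sqrt{\bar p_\theta\bar p_*}\,\mathrm dy_{1:m}\longrightarrow-\infty .$$
Choose $m$ such that the left-hand side is less than $-2\log c$. By (1) and Lemma 3a), these log-ratios have an integrable upper bound that is uniform in $\theta$. By continuity and monotone convergence, $\theta$ has a neighbourhood $O'$ with
$$e:=\bar E\sup_{\theta'\in O'}\log\frac{p_{\theta'}}{p_*}(Y_{1:m})+2\log c<0 .$$

Split $Y_{1:n}$ into blocks of length $m$. By (1), each cut changes the log-ratio by at most $2\log c$, and the last, incomplete block contributes at most $o(n)$. The ergodic theorem yields
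$$\limsup_n\frac1n\sup_{\theta'\in O'}\log\frac{p_{\theta'}}{p_*}(Y_{1:n})\le\frac em<0\qquad\text{a.s.}$$
Finitely many sets $O'$ cover the complement of any open neighbourhood of $\theta^*$. So all maximisers over $\overline\Theta$ eventually lie in that neighbourhood. In particular the MLE over $\Theta$ eventually exists, and it converges to $\theta^*$. ∎

### C.2. Asymptotic normality

We work under $P$ and return to $\bar P$ by (1). Let $I$ be the Fisher information, and put
$$\Delta_n=\frac{E[U_n\mid Y_{1:n}]}{\sqrt n},\qquad L_n(h)=\frac{p_{\theta^*+h/\sqrt n}}{p_*}(Y_{1:n}),\qquad G_n(h)=\exp\Big(h^{\mathrm t}\Delta_n-\tfrac12h^{\mathrm t}Ih\Big).$$
For fixed $m$ we use the blocks of (6), with $V_t=Y_t$. Let $\ell_j(\theta)$ be the log-density of the observations and final state of block $j$, given its initial state. By (3), $\xi_j=\nabla\ell_j(\theta^*)$. The same decomposition (6) holds under $P$.

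**Step 1: $\Delta_n\Rightarrow\mathcal N(0,I)$ under both $P$ and $\bar P$.** By Lemma 1,
$$\limsup_nE\Big|\Delta_n-n^{-1/2}\sum_{j=2}^k\xi_j\Big|^2\le C/m,$$
and by (1) the same holds under $\bar P$ with $cC/m$. The conditions of the martingale central limit theorem hold for $(\xi_j)_{j\ge2}$ under $\bar P$ by stationarity and ergodicity, hence also under $P$. The normalised sum therefore tends to $\mathcal N(0,J_m/m)$. Let $m\to\infty$ and use (4).

**Step 2: for every $R$, $\sup_{|h|\le R}\big(\log G_n(h)-\log L_n(h)\big)^+\to0$ in probability.** Let $A_j=\nabla^2\ell_j(\theta^*)$. For a complete block, (2) and (3) give
$$\bar EA_j=-\operatorname{Var}U_m+(\operatorname{Var}U_m-J_m)=-J_m .$$
Let $r_j(\epsilon)\ge0$ be the supremum, over $|\theta-\theta^*|\le\epsilon$, of the largest eigenvalue of $A_j-\nabla^2\ell_j(\theta)$. It tends to $0$ with $\epsilon$. By (3) it is at most the integrable variable $\|A_j\|+\sum_{t\in\text{block }j}H_t$.

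The ratio $L_n(h)$ is the conditional expectation, given $Y_{1:n}$, of the likelihood ratio with the block endpoints revealed. For $|h|\le R$, Jensen's inequality and Taylor's formula therefore give
$$\log L_n(h)\ge E\Big[\sum_j\big(\ell_j(\theta^*+h/\sqrt n)-\ell_j(\theta^*)\big)\Big|Y_{1:n}\Big]\ge h^{\mathrm t}\Delta_n-\frac{h^{\mathrm t}J_mh}{2m}-R^2E[\omega_n\mid Y_{1:n}],$$
where
$$\omega_n=\Big\|\frac1n\sum_jA_j+\frac{J_m}m\Big\|+\frac1n\sum_jr_j(R/\sqrt n).$$
The first and last blocks contribute $O(1/n)$ to $E\omega_n$. So $E\omega_n\to0$ by (1), the $L^1$ ergodic theorem and dominated convergence. Since $J_m/m\le I+(C/m)\mathrm{Id}$ and $m$ is arbitrary, the claim follows.

**Step 3: the lower bound is sharp.** This is Scheffé's argument. Let $h_n\to h$, and evaluate $L_n$ and $G_n$ at $h_n$. By Step 1, $G_n$ converges in law to a log-normal variable of mean one, and by Step 2 so does $\min(L_n,G_n)$. Fatou's lemma and $EL_n\le1$ give
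$$E(L_n-G_n)^+=EL_n-E\min(L_n,G_n)\to0 .$$
So $L_n$ has the same limit in law. As $\sqrt{L_n}$ is bounded in $L^2$, we obtain
$$E\big(\sqrt{L_n}-\sqrt{G_n}\big)^+\to0,\qquad E\sqrt{L_n}\to e^{-h^{\mathrm t}Ih/8}.\tag{7}$$

**Step 4: sharpness in integrated form.** The affinity $a_n(\delta)=\int\sqrt{p_{\theta^*+\delta}\,p_*}\,\mathrm dy_{1:n}$ is at most $1$, and $a_{n+m}\le c\,a_na_m$ by (1).

Choose $R$ such that $c\,e^{-h^{\mathrm t}Ih/8}<e^{-1}$ on the sphere $|h|=R$, and let $m=\lceil R^2/|\delta|^2\rceil$. Then $|\delta|\sqrt m\to R$ as $\delta\to0$. By (7) and compactness of the sphere, there is $\delta_0\le R$, smaller than the radius of $O$, such that $c\,a_m(\delta)\le e^{-1}$ for $0<|\delta|\le\delta_0$. Hence $a_n(\delta)\le e^{-\lfloor n/m\rfloor}$. Since $m\le2R^2/|\delta|^2$, this gives
$$E\sqrt{L_n(h)}\le\exp\big(1-|h|^2/(2R^2)\big)\qquad\text{for }|h|\le\delta_0\sqrt n .$$
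By (7) and dominated convergence,
$$D_n:=\int_{|h|\le\delta_0\sqrt n}\big(\sqrt{L_n(h)}-\sqrt{G_n(h)}\big)^+\,\mathrm dh\to0\quad\text{in }L^1.\tag{8}$$

**Step 5: locating the maximiser.** Let $\hat h=\sqrt n(\hat\theta_n-\theta^*)$ and $h^*=I^{-1}\Delta_n$, so that
$$G_n(h)=G_n(h^*)\,e^{-(h-h^*)^{\mathrm t}I(h-h^*)/2},\qquad G_n(h^*)\ge1 .$$
Fix $\epsilon>0$ and $\kappa>\bar EH_1$. Choose $\gamma>0$ with $z^{\mathrm t}Iz/2\ge4\gamma$ for $|z|\ge\epsilon$, and then $0<r\le\epsilon$ with $\kappa r^2/2\le\gamma$. The following hold with probability tending to one:

- the estimate of $K$ is exact and $|\hat h|+r\le\delta_0\sqrt n$, by consistency;
- $\sum_{t\le n}H_t\le\kappa n$, by the ergodic theorem;
- $L_n(\hat h)\ge L_n(h^*)\ge e^{-\gamma}G_n(h^*)$, by Step 2 and tightness of $h^*$.

On this event the gradient of $\log L_n$ vanishes at $\hat h$, and its Hessian is at least $-\kappa\,\mathrm{Id}$ by (3). So $L_n\ge e^{-2\gamma}G_n(h^*)$ on the ball of radius $r$ around $\hat h$.

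If $|\hat h-h^*|\ge2\epsilon$, then $G_n\le e^{-4\gamma}G_n(h^*)$ on the same ball. In that case $D_n$ is at least $e^{-\gamma}-e^{-2\gamma}$ times the volume of the ball, which by (8) has probability tending to zero.

Hence $\hat h-I^{-1}\Delta_n\to0$ in probability, under $P$ and therefore under $\bar P$. Step 1 completes the proof. ∎

## Appendix D. Proof of Theorem 5

We work under $\bar P$, fix a unit vector $v$, and replace every score by its component along $v$. Let $U_n^i$ be the complete score of target $i$, and put
$$T^i=\bar E[U^i_n\mid Y^i_{1:n}],\qquad T=\sum_iT^i .$$
The sequence $(Z_t)$ is a memoryless observation of the $K^*$ targets, through a kernel that does not involve $\theta$. Its density is a finite sum over detections and permutations, and the terms $\nabla\log g_{\theta^*}$ of missed observations have conditional mean zero. As in Appendix A, its score is therefore $\bar E[\sum_iU^i_n\mid Z_{1:n}]=\bar E[T\mid Z_{1:n}]$ up to a bounded term. By Corollary 2 and independence of the targets,
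$$v^{\mathrm t}\boldsymbol I^{\alpha,\beta}_{\mathrm{loss}}(\theta^*)v=\lim_n\frac1n\bar E\operatorname{Var}(T\mid Z_{1:n})\ge0 .\tag{9}$$

Now suppose that $a=v^{\mathrm t}I(\theta^*)v>0$, and that $\alpha>1$ or $\beta>0$. From here on $X$, $Y$, $U$, $\xi$, $J_m$ and $C$ refer to target 1. Fix $m$ with $ma>4C+1$, take $n$ to be a multiple of $m$, and cut time into blocks of length $m$.

**Step 1: masked blocks.** We define when block $j$ is *masked*, and the trace $M_j$ that target 1 then leaves.

- If $\beta>0$, the block is masked when target 1 is missed throughout it. The trace $M_j$ is trivial.
- If $\beta=0$ and $\alpha>1$, fix an integer $N$, to be chosen in Step 2. The block is masked when, throughout it, there are exactly $N$ false alarms and the permutation is one and the same element of $\{\mathrm{id},(1\ \,K^*{+}1),\dots,(1\ \,K^*{+}N)\}$. The trace $M_j$ lists the $N+1$ strings in $\mathbb Y^m$ read at positions $1,K^*+1,\dots,K^*+N$.

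In the second case, given masking, the string of target 1 occupies a uniformly random place in $M_j$. The other $N$ strings are independent with law $\nu$, the law of $m$ independent false alarms.

In both cases, blocks are masked with some probability $q>0$, independently of each other and of the targets. Let $\mathcal B$ be the set of masked blocks. Let $\mathcal H$ be generated by $\mathcal B$, the traces, and the observations of target 1 in unmasked blocks.

Given $\mathcal B$, the sequence $Z_{1:n}$ is a function of $\mathcal H$, the other targets' observations and the remaining noise. These last two are independent of $\mathcal H$ and target 1. Further conditioning reduces expected conditional variance, so
$$\bar E\operatorname{Var}(T\mid Z_{1:n})\ge\bar E\operatorname{Var}(T^1\mid\mathcal H).\tag{10}$$

**Step 2: a masked block loses almost all its information.** Let $A=(X_0,X_m)$, and let $M$ be the trace of a masked first block. We claim that, for a suitable $N$,
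$$\bar E\operatorname{Var}(\xi\mid A,M)\ge ma-2C-1 .\tag{11}$$
We have $\bar E\xi^2\ge ma$ by (4). Lemma 1, with nothing observed, gives $\bar E(\bar E[\xi\mid A])^2\le2C$. This proves (11) when $M$ is trivial.

In the other case it suffices to show that $\bar E[\phi\mid A,M]\to0$ in $L^2$ as $N\to\infty$, where $\phi=\xi-\bar E[\xi\mid A]$. Since $p_{\psi^*}>0$, the string $Y_{1:m}$ has a conditional density $w(A,\cdot)$ w.r.t. $\nu$. Bayes' formula gives
$$\bar E\big|\bar E[\phi\mid A,M]\big|=\bar E\Big|\frac1{N+1}\sum_{l=0}^N(\phi w)(A,\zeta_l)\Big|,$$
where the $\zeta_l$ are i.i.d. with law $\nu$ and independent of $A$. Given $A$, the summands are i.i.d., integrable and centred, so the right-hand side tends to $0$. The squares of the conditional expectations of $\phi\in L^2$ are uniformly integrable, so the convergence also holds in $L^2$. This proves (11).

**Step 3: adding the losses.** Condition on $\mathcal B$, and write $i(\mathcal F)=\bar E(\bar E[U_n\mid\mathcal F])^2$. Let $\mathcal Y=\sigma(Y_{1:n})$, and let $\mathcal S$ be generated by the states at the endpoints of the masked blocks, of which there are at most $2|\mathcal B|$. By Lemma 1 and monotonicity of $i$,
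$$\bar E\operatorname{Var}(T^1\mid\mathcal H)=i(\mathcal Y)-i(\mathcal H)\ge i(\mathcal Y,\mathcal S)-i(\mathcal H,\mathcal S)-2C|\mathcal B| .$$

Given $\mathcal S$, the masked blocks are independent of each other and of the rest. Hence $\bar E[U_n\mid\mathcal Y,\mathcal S]$ equals $\sum_{j\in\mathcal B}\xi_j$ plus a term that is measurable w.r.t. $(\mathcal H,\mathcal S)$, and
$$i(\mathcal Y,\mathcal S)-i(\mathcal H,\mathcal S)=|\mathcal B|\;\bar E\operatorname{Var}(\xi\mid A,M).$$
Finally, average over $\mathcal B$, whose expected size is $qn/m$. By (9)–(11),
$$v^{\mathrm t}\boldsymbol I^{\alpha,\beta}_{\mathrm{loss}}(\theta^*)v\ge\frac qm\,(ma-4C-1)>0 .\qquad∎$$
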